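\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oK}{\overline{K}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
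\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\zAT}{\zeta_A^{\mathrm{AT}}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Anderson-Thakur series and minimal $t$-modules]{Taylor coefficients of Anderson-Thakur series and minimal $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Green and Mishiba computed all the coordinates of a logarithmic vector that contains a given positive characteristic multiple zeta value, and Green and Ngo Dac obtained such a formula on a smaller $t$-module. We find the optimal formula of this kind. For every finite field and every index, we determine in closed form the least dimension of a $t$-module on which the multiple zeta value is a coordinate of a logarithm of an algebraic point. The lower bound holds for all $t$-modules and all coordinates. It is attained by an explicit integral $t$-module and an integral point, and we give the whole logarithmic vector in terms of Taylor coefficients of Anderson-Thakur series.
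\end{abstract}

\keywords{Multiple zeta values, Anderson-Thakur series, $t$-modules, logarithms of $t$-modules, $t$-motives, power sums}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Anderson and Thakur~\cite{AT90} realized each Carlitz zeta value as a coordinate of a logarithm on a tensor power $\bC^{\otimes n}$ of the Carlitz module. Chang and Mishiba~\cite{CM21} extended this to multiple zeta values (MZV's), using a large $t$-module built from a fiber coproduct. The main theorem of Chang, Green and Mishiba~\cite{CGM21} computes every coordinate of the resulting logarithmic vector. Green and Ngo Dac~\cite{GN20} then found a formula of the same kind on a smaller $t$-module. In this paper we find the smallest $t$-module on which such a formula exists, and we give the formula.

\subsection{Positive characteristic MZV's}
Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$. Let $K_\infty:=\FF_q(\!(1/\theta)\!)$, let $\CC_\infty$ be its completed algebraic closure, and let $\oK\subset\CC_\infty$ be the algebraic closure of $K$. Write $S_d(s)$ for the sum of $a^{-s}$ over the monic $a\in A$ of degree $d$. Thakur's MZV~\cite{T04} with index $\fs=(s_1,\ldots,s_r)\in\NN^r$ and the corresponding Anderson-Thakur series~\cite{AT09,CGM21} are
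\[
\zeta_A(\fs):=\sum_{d_1>\cdots>d_r\geq0}\ \prod_{i=1}^rS_{d_i}(s_i),\qquad
\zAT(\fs):=\sum_{d_1>\cdots>d_r\geq0}\ \prod_{i=1}^r\frac{H_{s_i-1}^{(d_i)}}{\LL_{d_i}^{s_i}}.
\]
Here $H_n\in A[t]$ is the Anderson-Thakur polynomial and $\LL_d:=(t-\theta^q)\cdots(t-\theta^{q^d})$; see Sec.~\ref{SS:notation}. The series $\zAT(\fs)$ converges at $t=\theta$ to $\Gamma_\fs\zeta_A(\fs)$, where $\Gamma_\fs:=\Gamma_{s_1}\cdots\Gamma_{s_r}$ is a product of Carlitz factorials. Throughout the paper we put
\[
w_i:=s_1+\cdots+s_i,\qquad w:=w_r,\qquad \zeta_i:=\zAT(s_1,\ldots,s_i),
\]
with $w_0:=0$ and $\zeta_0:=1$. The $t$-module of Green and Ngo Dac has dimension $w_1+\cdots+w_r$.

\subsection{Statement of the main result}

\begin{definition}
A \emph{logarithmic realization} of $\zeta_A(\fs)$ is a triple $(G,Z,\lambda)$, where $G=(\GG_a^n,\rho)$ is a $t$-module over $\oK$, the vector $Z\in\Lie G(\CC_\infty)$ satisfies $\Exp_G(Z)\in G(\oK)$, and $\lambda$ is a linear form on $\Lie G$, defined over $\oK$, with $\lambda(Z)=\zeta_A(\fs)$. It is \emph{tractable} if $\lambda\circ\partial\rho(t)=\theta\lambda$.
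\end{definition}

The least dimension of a realization is governed by the following list.

\begin{definition}\label{D:E}
Let $\cE$ consist of the empty index and of the multiples, by $p^a$ with $a\geq0$, of the following indexes, where $n\geq1$ and $r\geq2$:
\begin{enumerate}
\item $(s)$ with $(q-1)\mid s$;
\item $\bigl(q^n-1,\,(q-1)q^n,\,(q-1)q^{n+1},\ldots,(q-1)q^{n+r-2}\bigr)$;
\item $\bigl(q-1,\,(q-1)^2\bigr)$ and $\bigl((q-1)q^n,\,(q-1)q^{n+1}+q^n-1\bigr)$;
\item for $q=2$ only: $(1,1,2,\ldots,2^{r-2})$, $(1,3,4,\ldots,2^{r-1})$, $(3,5)$ and $(1,2,5)$. For $r=2$ the first two are read as $(1,1)$ and $(1,3)$.
\end{enumerate}
Given $\fs\in\NN^r$, let $k$ be the least integer with $1\leq k\leq r$ and $(s_{k+1},\ldots,s_r)\in\cE$, and put
\[
d(\fs):=w_1+\cdots+w_{k-1}+w.
\]
\end{definition}

For a series $f=\sum_ja_j(t-\theta)^j$ we write $\bj_n(f):=(a_{n-1},\ldots,a_1,a_0)^{\tr}$. Our first result is the explicit formula.

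\begin{theorem}\label{T:formula}
Let $\fs\in\NN^r$. There are $c_k,\ldots,c_r\in A[t]$ with $0\neq c_r\in\FF_q[t]$, unique up to a common factor in $\FF_q(t)^\times$, such that
\begin{equation}\label{E:c}
c_i^{(1)}=(t-\theta^q)^{w-w_i}\bigl(c_i+H_{s_{i+1}-1}c_{i+1}\bigr)\qquad(k\leq i<r).
\end{equation}
There are an explicit $t$-module $G_\fs^{\min}$ over $A$ of dimension $d(\fs)$ and an explicit point $\bv_\fs^{\min}\in G_\fs^{\min}(A)$ such that $\Exp_{G_\fs^{\min}}(Z_\fs^{\min})=\bv_\fs^{\min}$, where
\[
Z_\fs^{\min}:=\begin{pmatrix}\bj_{w_1}(\zeta_1)\\ \vdots\\ \bj_{w_{k-1}}(\zeta_{k-1})\\ \bj_w(c_k\zeta_k+\cdots+c_r\zeta_r)\end{pmatrix}.
\]
The last $s_r$ coordinates of $Z_\fs^{\min}$ form the vector $\bj_{s_r}(c_r\zAT(\fs))$. In particular, the last coordinate is $c_r(\theta)\Gamma_\fs\zeta_A(\fs)$, and it gives a tractable realization of $\zeta_A(\fs)$.
\end{theorem}

The main result says that this formula is optimal.

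\begin{theorem}\label{T:main}
Every logarithmic realization $(G,Z,\lambda)$ of $\zeta_A(\fs)$ satisfies
\[
\dim G\geq d(\fs).
\]
If the realization is tractable and equality holds, then $G$ and $G_\fs^{\min}$ admit isogenies onto a common $t$-module.
\end{theorem}

\subsection{Some remarks}
\begin{enumerate}
\item In Theorem~\ref{T:main}, $G$ need not be abelian, uniformizable or regular, and $Z$ need not lie in the image of the logarithm series.

\item The two extreme cases of the construction are known. For $k=r$ it is the star $t$-module of~\cite{GN20}. For $k=1$ it is $\bC^{\otimes w}$, where Chang~\cite{C16} realized $\zeta_A(\fs)$ whenever $\zeta_A(s_2,\ldots,s_r)$ is Eulerian. Theorem~\ref{T:formula} combines these two constructions, and most of our work goes into the lower bound. It shows that the $t$-module of~\cite{GN20} is minimal if and only if $r=1$ or $(q-1)\nmid s_r$. It also gives a converse to Chang's theorem: a realization of dimension $w$ exists only if $(s_2,\ldots,s_r)\in\cE$.

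\item The list $\cE$ is the conjectural list of Eulerian indexes of Lara Rodr\'iguez and Thakur~\cite{LT13} and of Chang, Papanikolas and Yu~\cite[\S6.2]{CPY19}. Its members were shown to be Eulerian in~\cite{LT13,Ch15}. The criterion of~\cite{CPY19} for being Eulerian asks whether one particular extension of $t$-motives splits up to isogeny. For Theorem~\ref{T:main} we must control subobjects of every rank, and Theorem~\ref{T:technical} shows that the same list governs all of them. We use no result or conjecture on Eulerian MZV's.

\item The coordinates in~\cite{CGM21} have also been studied from the point of view of algebraic independence; see Matsuzuki~\cite{M24}. We do not pursue that question here.
\end{enumerate}

\subsection{Organization of the paper}
In Section~\ref{S:prelim} we recall results of Anderson and of Chang, and we state Theorem~\ref{T:technical}, which is the technical core of the paper. Section~\ref{S:interp} studies rigid analytic functions that interpolate the power sums $S_d(s)$ in the variable $y=\theta^{q^d}$. We use them in Section~\ref{S:technical} to prove Theorem~\ref{T:technical}. Theorems~\ref{T:formula} and~\ref{T:main} are proved in Sections~\ref{S:formula} and~\ref{S:min}, which can be read directly after Section~\ref{S:prelim}.

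\section{Frobenius difference equations revisited}\label{S:prelim}

\subsection{Notation and Frobenius twistings}\label{SS:notation}
We use the following symbols.

\medskip
\begin{tabular}{lcl}
$|\cdot|$&$=$&the absolute value of $\CC_\infty$ with $|\theta|=q$.\\
$L_d$&$=$&$\LL_d|_{t=\theta}$, with $L_0=\LL_0=1$.\\
$D_i$&$=$&$\prod_{0\leq j<i}(\theta^{q^i}-\theta^{q^j})$.\\
$\Gamma_{n+1}$&$=$&$\prod_iD_i^{n_i}$, where $n=\sum_in_iq^i$ in base $q$.\\
$\ell_q(n)$&$=$&the sum of the digits of $n$ in base $q$.\\
$\TT_\theta$&$=$&the ring of series in $\CC_\infty[\![t]\!]$ convergent on $|t|\leq|\theta|$.\\
$f^{(n)}$&$=$&$\sum a_i^{q^n}t^i$ for $f=\sum a_it^i$.\\
$\partial_t^j$&$=$&the $j$-th hyperderivative with respect to $t$.\\
$\Omega$&$=$&the entire series of~\cite{ABP04} with $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega(\theta)\neq0$.\\
$E_{ij}$, $\be_j$&$=$&matrix units and standard column vectors, indexed by $0,\ldots,r$.
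\end{tabular}
\medskip

An integer is \emph{$q$-even} if it is divisible by $q-1$. Binomial coefficients are taken modulo $p$, and we use Lucas's theorem freely. Let $y$ be a new variable, and define $\gamma_i,h_s\in K[y]$ by
\[
\gamma_i:=\frac1{D_i}\prod_{j=1}^i(\theta^{q^i}-y^{q^j}),\qquad
\sum_{s\geq1}h_sx^{s-1}:=\Bigl(1-\sum_{i\geq0}\gamma_ix^{q^i}\Bigr)^{-1}.
\]
The polynomial $H_{s-1}\in A[t]$ is obtained from $\Gamma_sh_s$ by the substitution $(\theta,y)\mapsto(t,\theta)$. We need the interpolation formula of~\cite{AT90} and the inequality of Thakur~\cite{T09} that underlies the non-vanishing of MZV's. For $s\geq1$ and $d\geq0$ they read
\begin{equation}\label{E:AT}
h_s(\theta^{q^d})=L_d^sS_d(s),\qquad 0<|S_{d+1}(s)|<|S_d(s)|.
\end{equation}

\subsection{Results of Anderson and of Chang}
A $t$-module $G=(\GG_a^n,\rho)$ over $\oK$ is given by $\rho(t)=\sum_iA_i\tau^i\in\Mat_n(\oK)[\tau]$, where $\partial\rho(t):=A_0$ differs from $\theta I$ by a nilpotent matrix~\cite{A86}. A dual $t$-motive is a left $\oK[t,\sigma]$-module $M$, where $\sigma f=f^{(-1)}\sigma$, that is free of finite rank over both $\oK[t]$ and $\oK[\sigma]$ and for which $t-\theta$ is nilpotent on $M/\sigma M$.

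Fix a $\oK[\sigma]$-basis $\epsilon_1,\ldots,\epsilon_n$ of $M$. For $m=\sum_{i,l}\sigma^ia_{il}\epsilon_l$ with $a_{il}\in\oK$, define the column vectors $\delta_0(m):=(a_{0l})_l$ and $\delta_1(m):=(\sum_ia_{il})_l$. The $t$-module $G$ associated to $M$ is defined by $\rho(t)\delta_1(m)=\delta_1(tm)$, and it satisfies $\partial\rho(t)\delta_0(m)=\delta_0(tm)$. The map $\delta_0$ extends to $\TT_\theta\otimes_{\oK[t]}M$ by Taylor expansion at $\theta$.

\begin{theorem}[{Anderson; see \cite[Cor.~2.5.23]{HJ20} and \cite[\S2.4]{CGM21}}]\label{T:Anderson}
If $\bg\in\TT_\theta\otimes M$ and $\bw\in M$ satisfy $\sigma\bg-\bg=\bw$, then $\Exp_G(\delta_0(\bg+\bw))=\delta_1(\bw)$.
\end{theorem}

The next statement is Chang's refinement of the criterion of~\cite{ABP04}.

\begin{theorem}[Chang]\label{T:Chang}
Let $\psi$ be a column vector over $\TT_\theta$ with $\psi^{(-1)}=\Phi\psi$, where $\Phi$ is a square matrix over $\oK[t]$ and $\det\Phi(\theta^{1/q^i})\neq0$ for all $i\geq1$. Then every $\oK$-linear relation among the entries of $\psi(\theta)$ is the specialization at $t=\theta$ of a $\oK[t]$-linear relation among the entries of $\psi$.
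\end{theorem}

In \cite[Thm.~1.2]{C09} this is proved with any $\xi\in\oK\setminus\overline{\FF}_q$ in place of $\theta$, under the further hypothesis $\det\Phi(0)\neq0$. To remove that hypothesis, choose $l$ and $c\in\FF_{q^l}$ so that no conjugate of $c$ is a zero of $\det\Phi$. Substitute $t+c$ for $t$ in $\psi^{(-l)}=\Phi^{(1-l)}\cdots\Phi^{(-1)}\Phi\psi$, and apply the cited theorem with $q^l$ in place of $q$ and with $\xi=\theta-c$.

\subsection{Stable subspaces}
Fix $\fs\in\NN^r$, and put
\[
\bzeta:=(\zeta_0,\ldots,\zeta_r),\qquad \sT:=I+\sum_{i=1}^rH_{s_i-1}E_{i-1,i},\qquad \sD:=\diag\bigl((t-\theta)^{w_i}\bigr)_{0\leq i\leq r}.
\]
Separating the terms of $\zeta_i$ with $d_i=0$ gives
\begin{equation}\label{E:zeta}
\zeta_i=\frac{\zeta_i^{(1)}}{(t-\theta^q)^{w_i}}+H_{s_i-1}\frac{\zeta_{i-1}^{(1)}}{(t-\theta^q)^{w_{i-1}}},
\qquad\text{that is,}\qquad \bzeta=(\bzeta\sD^{-1})^{(1)}\sT.
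\end{equation}
For a column $v\in\oK(t)^{r+1}$ put $\tau v:=\sT^{-1}(\sD v)^{(1)}$, so that $(\bzeta v)^{(1)}=\bzeta\,\tau v$. A subspace $V\subset\oK(t)^{r+1}$ is \emph{stable} if $\tau V=V$.

The \emph{pivot set} $J$ of $V$ is the set of positions of the last nonzero entries of the nonzero vectors in $V$. The \emph{echelon matrix} of $V$ is the unique matrix $(v_{ij})_{0\leq i\leq r,\,j\in J}$ whose columns span $V$, whose rows indexed by $J$ form the identity matrix, and which has $v_{ij}=0$ for $i>j$.

\begin{lemma}\label{L:rational}
If $V$ is stable, then $v_{ij}\in(t-\theta)^{w_j-w_i}\FF_q(t)[\theta]$ for $i\leq j$.
\end{lemma}

\begin{proof}
Put $x_{ij}:=v_{ij}/(t-\theta)^{w_j-w_i}$. Then $(x_{ij}^{(1)})$ is the echelon matrix of $(\sD V)^{(1)}=\sT V$. Hence
\begin{equation}\label{E:echelon}
\sT\,(v_{ij})=(x_{ij}^{(1)})\,W,
\end{equation}
where the upper unitriangular matrix $W$ consists of the rows of the left side indexed by $J$. For $i\notin J$ and $i<j$ this reads
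\[
x_{ij}^{(1)}-(t-\theta)^{w_j-w_i}x_{ij}=H_{s_{i+1}-1}v_{i+1,j}-\sum_{l\in J,\ i<l<j}x_{il}^{(1)}H_{s_{l+1}-1}v_{l+1,j}.
\]
By induction on $j-i$, it suffices to prove that $x\in\oK(t)$ lies in $\FF_q(t)[\theta]$ whenever $F:=x^{(1)}-(t-\theta)^nx$ does for some $n\geq1$.

We argue as in \cite{CPY19,C16}. After scaling by an element of $\FF_q[t]$ we have $F\in A[t]$. If $b$ is the monic denominator of $x$, then $b^{(1)}$ divides $b$, and so $b\in\FF_q[t]$. Scaling again, we may assume that $x=\sum a_lt^l\in\oK[t]$. The coefficient of $t^{l+n}$ in $F$ expresses $a_l$ as a polynomial over $A$ in $a_{l+1},\ldots,a_{l+n}$. Descending induction gives $x\in A[t]$.
\end{proof}

The proof of the following theorem occupies the next two sections.

\begin{theorem}[Technical Theorem]\label{T:technical}
For $\fs\in\NN^r$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\fs\in\cE$.
\item[(b)] There is a stable line with pivot set $\{r\}$.
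\item[(c)] There is a stable subspace whose pivot set contains $r$ but not $0$.
\end{enumerate}
\end{theorem}

\section{Interpolation of power sums}\label{S:interp}

Interpolation of power sums in the variable $\theta^{q^d}$ goes back to~\cite{AT90}; see also~\cite{PP15}. Here we study the Taylor expansions of the interpolating functions at $y=\theta$. In this section $s$ is positive and $q$-even, and $\hat s:=s/(q-1)$.

\subsection{The functions $\cS_s$ and $\cB_s$}
Put $z:=\theta/y$ and $\eta:=1-z$. Let $\cA:=K_\infty\langle z\rangle=K_\infty\langle\eta\rangle$ be the Tate algebra of the disc $|z|\leq1$, with Gauss norm $\|\cdot\|$. Arguments of functions always refer to $y$. Thus $F(\theta)$ is the value at $\eta=0$, and $F(\infty)$ is the value at $z=0$. We write $F=O(\eta^n)$ for $F\in\eta^n\cA$. If $\|F\|\leq1$, then $\overline F\in\FF_q[z]$ is its reduction. The \emph{leading form} of $F\neq0$ is the reduction of the multiple $\theta^nF$ of norm $1$.

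Put $F^{[d]}(y):=F(y^{q^d})$, so that $z^{[1]}=\theta^{1-q}z^q$. The following facts are immediate from the expansion of $F$ in $z$.
\begin{itemize}
\item The degree of the leading form of $F^{[1]}$ is at most $q$ times that of $F$.
\item We have $\|F^{[1]}\|\leq\|F\|$. If $F\neq0$ and $F(\infty)=0$, then $\|F^{[1]}\|<\|F\|$ and $\|F-F(\theta)\|=\|F\|$.
\end{itemize}

Define
\[
U:=\prod_{j\geq1}\frac{1-\theta/y^{q^j}}{1-\theta^{1-q^j}}\in\cA^\times,\qquad u_s:=z^{q\hat s}U^s,\qquad u_0:=1.
\]
Then $\overline U=1$, $u_s=(\theta-y^q)^su_s^{[1]}$ and $u_s(\theta^{q^d})=L_d^{-s}$. Let
\[
\cP_s:=\cA\cap K_\infty[y]u_s=\{gU^s\mid g\in K_\infty[z],\ \deg g\leq q\hat s\}.
\]
We define $\cS_s$ and $\cB_s$ by
\[
\cS_s:=h_su_s,\qquad 1+\sum_s\cB_sx^s:=\Bigl(\sum_{i\geq0}\gamma_iu_{q^i-1}x^{q^i-1}\Bigr)^{-1}.
\]
For $i\geq1$, $\gamma_i$ is a polynomial in $y/\theta=1/z$ of degree $q(q^i-1)/(q-1)$, whose coefficients have absolute value at most $1$. It is divisible by $(1-1/z)^{q^i}$, and its reduction equals $(1-1/z)^{q^i}$. It follows that $\cS_s$ and $\cB_s$ lie in $\cP_s$ and have norm at most $1$, and that
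\begin{equation}\label{E:basic}
\cS_s(\infty)=0,\qquad z^{q\hat s-s+1}\mid\overline{\cS}_s,\qquad \cB_s=O(\eta^{s+1}).
\end{equation}

By Carlitz's formula \cite[\S3.1]{Go96}, the series $\sum_i\gamma_iu_{q^i-1}x^{q^i}$ specializes at $y=\theta^{q^d}$ to
\[
\sum_{i=0}^d\frac{L_d}{D_iL_{d-i}^{q^i}}x^{q^i}=x\prod_{a\neq0,\ \deg a<d}\Bigl(1-\frac xa\Bigr).
\]
Its logarithmic derivative, together with \eqref{E:AT}, gives
\[
\cS_s(\theta^{q^d})=S_d(s),\qquad \cB_s(\theta^{q^d})=S_0(s)+\cdots+S_{d-1}(s).
\]
A nonzero element of $\cA$ has finitely many zeros, so identities can be checked at the points $\theta^{q^d}$. We obtain $\cS_{ps}=\cS_s^p$ and
\begin{equation}\label{E:BS}
\cB_s^{[1]}-\cB_s=\cS_s,\qquad\text{whence}\qquad \cB_s=-\sum_{d\geq0}\bigl(\cS_s^{[d]}-S_d(s)\bigr).
\end{equation}
Likewise, writing the monic polynomials of degree $d+1$ as $\theta a+c$ with $c\in\FF_q$, we obtain
\begin{equation}\label{E:dist}
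\cS_s^{[1]}=-\sum_j\binom{-s}{j}\theta^{-s-j}\cS_{s+j},\qquad
\cB_s^{[1]}=1-\sum_j\binom{-s}{j}\theta^{-s-j}\cB_{s+j},
\end{equation}
where $j$ runs over the positive $q$-even integers. Note that $\binom{-s}j\neq0$ exactly when $j$ and $s-1$ add without carrying in base $p$.

\subsection{Orders of vanishing}
We begin with lower bounds.

\begin{lemma}\label{L:flat}
\begin{enumerate}
\item For all $d\geq0$, $\cB_s^{[d]}$ and $\cS_s^{[d]}$ are constant modulo $\eta^{s+1}$.
\item If $m\geq1$ and $\ell_q(s-1)\geq m(q-1)-1$, then $\cB_s$ and $\cS_s$ are series in $\eta^{q^m}$.
\item If $s=P(1-q^{-n})$ with $P$ a power of $p$ and $n\geq1$, then $\cS_s$ is a series in $\eta^P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:BS} it suffices to treat $\cB_s$. Iterating \eqref{E:dist} writes $\cB_s^{[d]}$ as a constant plus a convergent linear combination of the $\cB_n$ with $n\geq s$ and $\ell_q(n-1)\geq\ell_q(s-1)+d(q-1)$. Since $\cB_n=O(\eta^{n+1})$, this proves (1).

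Under the hypothesis of (2), these $n$ satisfy $n\geq(q-1)q^{m+d-1}\geq q^{m+d}/p$. So $\cB_s-\cB_s(\theta^{q^d})$ vanishes at $\theta^{q^d}$ to order greater than $q^m/p$. The hyperderivatives $\partial_z^j\cB_s$ with $1\leq j\leq q^m/p$ therefore have infinitely many zeros, and so they vanish. This proves (2). Part (3) follows from (2) for $q^n-1$ by taking $p$-th powers.
\end{proof}

We turn to upper bounds. Let $\nu(s)$ be the order of $\overline{\cB}_s$ at $\eta=0$.

\begin{lemma}\label{L:nu}
We have $\overline{\cS}_s=1-\overline{\cB}_s$. If $qN\geq s$ and $\binom{\hat s}N\neq0$, then $\nu(s)\leq qN$. In particular $\nu(s)\leq q\hat s$, and $\nu(s)\leq\Pi$ for every power $\Pi>s$ of $p$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E:BS}. We claim that
\[
\overline{\cB}_s=\sum_{qN\geq s}\binom{\hat s}N\eta^{qN}z^{q(\hat s-N)}.
\]
The difference of the two sides has degree at most $q\hat s$. By \eqref{E:basic} and the identity $(\eta^q+z^q)^{\hat s}=1$, it is divisible by $\eta^sz^{q\hat s-s+1}$, so it is zero. This gives the second assertion. Taking $N=\hat s$ gives $\nu(s)\leq q\hat s$. If $s<\Pi<q\hat s$, then $N:=\Pi/q$ is an integer with $N<\hat s<2N$, so that $\binom{\hat s}N\neq0$.
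\end{proof}

For $d\geq1$, let $\nu_d(s)$ be the order at $\eta=0$ of the leading form of $\cS_s^{[d]}-S_d(s)$. Put $s^*:=s+j$, where $j$ is the least positive $q$-even integer with $\binom{-s}j\neq0$, and let $s^{*d}$ be the $d$-th iterate. For $q=2$, the number $s^{*d}-1$ is obtained from $s-1$ by changing its $d$ lowest zero digits to ones. The same iteration occurs in Thakur's recursion for $\deg S_d(s)$ in~\cite{T09}.

\begin{lemma}\label{L:nud}
We have $\|\cS_s^{[1]}\|=|\theta|^{-s^*}$ and $\nu_d(s)\leq q^ds^*/(q-1)$. If $q=2$, then moreover $\|\cS_s^{[d]}\|=|\theta|^{-s^{*1}-\cdots-s^{*d}}$ and $\nu_d(s)=\nu(s^{*d})$.
\end{lemma}

\begin{proof}
Every $\cS_n$ has norm $1$, because $\cS_n(\theta)=1$. So the first nonzero term in \eqref{E:dist} dominates, and the leading form of $\cS_s^{[1]}$ is proportional to $\overline{\cS}_{s^*}$. Hence the leading form of $\cS_s^{[d]}$ has degree at most $q^ds^*/(q-1)$. It is not constant, so its degree bounds $\nu_d(s)$.

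For $q=2$, iterating \eqref{E:dist} gives $\cS_s^{[d]}=\sum\theta^{-n_1-\cdots-n_d}\cS_{n_d}$. The sum is over the chains $s=n_0,n_1,\ldots,n_d$ in which the set of binary digits of $n_l-1$ strictly contains that of $n_{l-1}-1$. Every chain has $n_l\geq s^{*l}$, so the chain $n_l=s^{*l}$ strictly dominates.
\end{proof}

\begin{lemma}\label{L:digits}
Let $q\geq3$, and let $\Lambda$ be the power of $p$ with $\Lambda/p<s<\Lambda$. Then $s^*\leq(q-1)\Lambda$. If $s$ is not of the form $\Lambda(1-q^{-n})$, then
\[
s^*\leq(q-1)\Lambda/p\qquad\text{or}\qquad s^*\leq(q-1)^2s/q.
\]
\end{lemma}

\begin{proof}
Write $q=p^f$ and $c:=\Lambda-s$. All congruences in this proof are modulo $q-1$; thus $c\equiv\Lambda$. We have $\binom{-s}{j}\neq0$ for $j=c'+m\Lambda$ whenever $m\geq0$ and $\binom c{c'}\neq0$. The choice $j=c+(q-2)\Lambda$ proves the first assertion.

If $c$ is a power of $p$, then $\Lambda/c$ is a power of $q$. So assume that $c$ is not a power of $p$. Let $b$ be a power of $p$ occurring in the base $p$ expansion of $c$, and write $b\equiv p^a\Lambda$ with $0\leq a<f$. The choice $j=c-b+(p^a-1)\Lambda$ gives $s^*\leq p^a\Lambda-b$. If $a\leq f-2$ for some $b$, or if $b=\Lambda/p$ occurs, then the first alternative holds.

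Otherwise every $b$ has the form $\Lambda/(pq^n)$ with $n\geq1$. For the largest one we have $c\leq(p-1)qb/(q-1)$, so it suffices to show that
\[
\frac{q\Lambda}p-b\leq\frac{(q-1)^2}q\Bigl(\Lambda-\frac{(p-1)q}{q-1}b\Bigr)\qquad\text{for }0\leq b\leq\frac\Lambda{pq}.
\]
This inequality is linear in $b$. At the two endpoints it reads $q^2\leq p(q-1)^2$ and $2p\leq(p-1)q$, and both hold for $q\geq3$.
\end{proof}

For $q=2$ we also need a Taylor coefficient that the reduction does not detect. Put $P(s):=2^{\ell_2(s-1)+1}$. By Lemma~\ref{L:flat}, $\cS_s$ and $\cB_s$ are series in $\eta^{P(s)}$.

\begin{lemma}\label{L:two}
Let $q=2$, and let $n$ be the least odd multiple of $P(s)$ with $n\geq s$. Then the coefficient of $\eta^n$ in $\cS_s$ is nonzero.
\end{lemma}

\begin{proof}
Write $P=P(s)=2^N$ and $X=y^P$. For large $d$ we have $s^{*(d+1)}=2^dP$. The norms in Lemma~\ref{L:nud} then show that $\cS_s$ has order exactly $P$ at $z=0$. So $d\cS_s/dX\neq0$.

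Since $u_s=u_s^{[N]}\prod_{l=1}^N(\theta-y^{2^l})^s$ and $u_s^{[N]}$ is a series in $X^{-2}$, we can write $\cB_s=\varphi(X)u_s^{[N]}$ with a polynomial $\varphi$ of degree at most $2s$. By \eqref{E:BS},
\[
d\cS_s/dX=d\cB_s/dX=\psi(X^2)\,u_s^{[N]},
\]
where $\psi(X^2)=\varphi'(X)$ and $0\leq\deg\psi\leq s-1$.

Let $j\geq1$ and $d:=j-N-1$, and consider the point $y=\theta^{2^d}$. If $d<0$, then $\varphi(y^P)$ vanishes there to order at least $s/2^d$. If $d\geq0$, then $\cB_s-\cB_s(\theta^{2^d})$ does so by Lemma~\ref{L:flat}(1), and $u_s^{[N]}$ is nonzero there. In both cases $\psi$ vanishes at $\theta^{2^j}$ to order at least $\lceil s/2^j-1/2\rceil$.

These lower bounds add up to $s-1$, because $\sum_{j\geq1}\lfloor s/2^j+1/2\rfloor=s$ and $s/2^j+1/2$ is an integer for exactly one $j$. Hence all of them are attained. For $d=0$ we find that $d\cS_s/dX$ has order $2P\lceil s/(2P)-1/2\rceil=n-P$ at $\eta=0$, which proves the lemma.
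\end{proof}

\section{Proof of the Technical Theorem}\label{S:technical}

The implication (b)$\Rightarrow$(c) is trivial. We prove (c)$\Rightarrow$(a) in Secs.~\ref{SS:parity}--\ref{SS:last}, and (a)$\Rightarrow$(b) in Sec.~\ref{SS:converse}. Until then we fix a stable subspace whose pivot set $J$ satisfies $r\in J$ and $0\notin J$.

\subsection{Parity}\label{SS:parity}
By Lemma~\ref{L:rational} we may substitute $(t,\theta)\mapsto(\theta,y)$ in \eqref{E:echelon}, and twisting then becomes $y\mapsto y^q$. We also divide the $(i,j)$ entry of each matrix by $\Gamma_{s_{i+1}}\cdots\Gamma_{s_j}$. This gives an echelon matrix $(c_{ij})$ over $K[y]$, with $(y-\theta)^{w_j-w_i}\mid c_{ij}$ for $i\leq j$, such that
\begin{equation}\label{E:y}
\Bigl(I+\sum_ih_{s_i}E_{i-1,i}\Bigr)\bigl(c_{ij}(y)\bigr)=\Bigl(\frac{c_{ij}(y^q)}{(\theta-y^q)^{w_j-w_i}}\Bigr)W
\end{equation}
for a unitriangular matrix $W$ over $K[y]$. Conversely, every such $(c_{ij})$ comes from a stable subspace.

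\begin{proposition}\label{P:parity}
All the $s_i$ are $q$-even.
\end{proposition}

\begin{proof}
Put $T_d:=I+\sum_iS_d(s_i)E_{i-1,i}$ and $C_d:=\bigl(c_{ij}(\theta^{q^d})L_d^{w_i-w_j}\bigr)$. By \eqref{E:y}, $T_dC_d$ equals $C_{d+1}$ times a unitriangular matrix. The columns of $C_0$ are the $\be_j$ with $j\in J$.

Write $J=\{j_1<\cdots<j_m\}$, and let $J'=\{j'_1<\cdots<j'_m\}$ satisfy $0\leq j'_a\leq j_a$ for all $a$. Put $n:=\sum_a(w_{j_a}-w_{j'_a})$. The $(J',J)$ minor of $T_{d-1}\cdots T_0$ is a maximal minor of $C_d$. So it has the form $F(\theta^{q^d})/L_d^n$, with $F\in K[y]$ independent of $d$.

By the Cauchy-Binet formula, this minor is also a sum over the ways of moving $m$ particles from $J$ to $J'$. At each time $0,\ldots,d-1$ every particle stays or moves down by one, and the positions remain distinct. A move $i\mapsto i-1$ at time $l$ contributes the factor $S_l(s_i)$. For $d\geq r$ we may let every particle make all its moves as early as possible, because the positions $\max(j_a-l,j'_a)$ are distinct. By \eqref{E:AT} this term strictly dominates. Hence $|F(\theta^{q^d})/L_d^n|$ is a nonzero constant for $d\geq r$. Letting $d\to\infty$ gives $(q-1)\deg F=qn$, so $n$ is $q$-even.

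Now pass from $J$ to $\{0,\ldots,m-1\}$ by lowering one element by one at a time. A move $i\mapsto i-1$ changes $n$ by $s_i$. Since $0\notin J$ and $r\in J$, for each $1\leq i\leq r$ the set $J$ has more elements $\geq i$ than $\{0,\ldots,m-1\}$ has. So every move $i\mapsto i-1$ occurs.
\end{proof}

This settles the case $r=1$, and from now on $r\geq2$.

\subsection{A bound for the weight}
Define matrices over $\cA$ by $T:=I+\sum_i\cS_{s_i}E_{i-1,i}$ and $Q:=\lim_dT^{[d]}\cdots T^{[1]}T$. Then $Q=Q^{[1]}T$ and
\begin{equation}\label{E:Q}
Q_{ij}=\sum_{d_{i+1}>\cdots>d_j\geq0}\ \prod_{i<l\leq j}\cS_{s_l}^{[d_l]}\qquad(i\leq j).
\end{equation}
Put $C:=(c_{ij}u_{w_j-w_i})$, a matrix over $\cA[1/z]$. By \eqref{E:y}, $TC$ and $C^{[1]}$ have the same column span, and hence so do $QC$ and $(QC)^{[1]}$. The echelon matrix of this span is fixed by $F\mapsto F^{[1]}$, so it is constant. Evaluating at $y=\theta$, we conclude that
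\begin{equation}\label{E:span}
C\text{ is the echelon matrix of the span of the }Q^{-1}Q(\theta)\be_j,\quad j\in J.
\end{equation}
In particular $C_{ij}\in\cA$ and $\|C_{ij}\|\leq1$. Recall also that $C_{ij}=O(\eta^{w_j-w_i})$.

Let $\Pi$ be the least power of $p$ greater than $s_r$.

\begin{proposition}\label{P:weight}
We have $w\leq\nu(s_r)$. Consequently $w\leq\Pi$ and $s_r\geq(q-1)w_{r-1}$.
\end{proposition}

\begin{proof}
The reduction of $Q^{-1}Q(\theta)$ is $\cK:=I+\overline T^{-1}\sum_i\overline{\cB}_{s_i}E_{i-1,i}$. For $i<j$ its entry
\[
\cK_{ij}=\pm\overline{\cS}_{s_{i+1}}\cdots\overline{\cS}_{s_{j-1}}\overline{\cB}_{s_j}
\]
has order $\nu(s_j)>0$ at $\eta=0$. By \eqref{E:span} we have $\overline C_{0r}=\cK_{0r}+\sum_{j\in J,\,j<r}x_j\cK_{0j}$, where every $x_j$ is divisible by $\overline{\cB}_{s_r}$. Since $0\notin J$, the order of $\overline C_{0r}$ is exactly $\nu(s_r)$. But $C_{0r}=O(\eta^w)$. The two consequences follow from Lemma~\ref{L:nu}.
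\end{proof}

\subsection{The entries $s_1,\ldots,s_{r-1}$}
Let $(\kappa_0,\ldots,\kappa_r)$ be the top row of $Q(\theta)^{-1}$. Since $Q(\theta)$ reduces to $I+\sum_iE_{i-1,i}$, we have $|\kappa_i|=1$ for all $i$. Put $R_j:=\sum_i\kappa_iQ_{ij}$. Then $R_0=1$, and $R_j(\theta)=0$ for $j\geq1$. From \eqref{E:span} and $0\notin J$ we get
\begin{equation}\label{E:R}
R_r=-\sum_{j<r}R_jC_{jr},\qquad\text{and hence}\qquad R_r=O(\eta^{s_r+1}).
\end{equation}

\begin{proposition}\label{P:entries}
Put $P_i:=\Pi/q^{r-i}$. For $1\leq i<r$ we have $w_i\leq P_i$ and $s_i=P_i(1-q^{-n_i})$, where $n_i\in\NN$, or $q=2$ and $n_i=\infty$. In particular, $\cS_{s_i}$ is a series in $\eta^{P_i}$.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma~\ref{L:flat}(3). For the others we use descending induction, so assume them for all $l$ with $i<l<r$. For these $l$ we have $w_{l-1}\leq P_l-s_l\leq P_l/q\leq s_l/(q-1)$. Together with Proposition~\ref{P:weight}, this gives $w_i\leq P_i$ and $w_l\geq qw_{l-1}$ for $i<l\leq r$. Therefore
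\begin{equation}\label{E:growth}
s_r\geq(q-1)q^{r-i-1}s_i,\qquad \Pi\geq w\geq q^{r-i}s_i.
\end{equation}

For $l>i$ and $d\geq r-l$, the function $\cS_{s_l}^{[d]}$ is constant modulo $\eta^{s_r+1}$. This holds by Lemma~\ref{L:flat}(1) if $l=r$, and by induction if $l<r$. So $R_r=R_r-R_r(\theta)$ is congruent modulo $\eta^{s_r+1}$ to
\[
\sum_{j<i}\kappa_j\sum_{d_{j+1}>\cdots>d_r\geq0}\Bigl(\prod_{j<l\leq i}\cS_{s_l}^{[d_l]}-\prod_{j<l\leq i}S_{d_l}(s_l)\Bigr)\prod_{l>i}S_{d_l}(s_l).
\]
Both $\|\cS_s^{[d]}\|$ and $|S_d(s)|$ equal $1$ for $d=0$ and decrease strictly with $d$. Moreover $\|\cS_s^{[d]}-S_d(s)\|=\|\cS_s^{[d]}\|$. Hence the term with $j=i-1$ and $d_l=r-l$ for all $l$ has strictly the largest norm. Comparing its leading form with \eqref{E:R} gives
\begin{equation}\label{E:key}
\nu_{r-i}(s_i)>s_r.
\end{equation}

Suppose that $q\geq3$. Then $q^{r-i}s_i^*>(q-1)s_r$ by Lemma~\ref{L:nud}. Apply Lemma~\ref{L:digits} to $s_i$. Its second alternative contradicts \eqref{E:growth}. Its first alternative gives $s_r<q^{r-i}\Lambda/p<q^{r-i}s_i\leq\Pi$, which contradicts the definition of $\Pi$. So $s_i=\Lambda(1-q^{-n})$ for some $n$. From $s_i^*\leq(q-1)\Lambda$ we get $q^{r-i}\Lambda>s_r$, that is, $\Lambda\geq P_i$. Since $\Lambda/p<s_i\leq P_i$, we have $\Lambda=P_i$.

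Suppose that $q=2$. Since $s_r\geq\Pi/2$, the inequality \eqref{E:key} and Lemmas~\ref{L:nu} and~\ref{L:nud} give $s_i^{*(r-i)}\geq\Pi/2$. As $s_i\leq P_i\leq\Pi/2$, the number $s_i-1$ has at most $r-i$ zeros among its lowest $\log_2(\Pi/2)$ digits, and the top $r-i-1$ of these digits are zero. So at most one of its lowest $\log_2P_i$ digits is zero, as required.
\end{proof}

For $2\leq i<r$ we now have $P_{i-1}(1-1/q)\leq s_{i-1}\leq w_{i-1}\leq P_iq^{-n_i}$. Hence $n_i=1$, except possibly when $q=2$, $i=2$ and $(n_1,n_2)=(1,2)$. Putting $P:=\Pi/q$, we obtain
\begin{equation}\label{E:m}
w_{r-1}=P(1-q^{-m}),
\end{equation}
where $m=\infty$ in the exceptional case and $m=n_1+r-2$ otherwise.

\subsection{The last entry}\label{SS:last}
Write $s:=s_r$. By Proposition~\ref{P:weight} and \eqref{E:m}, we have $\hat s\geq w_{r-1}\geq(q-1)P/q$.

If $\hat s=P$, then the description of the $n_i$ shows that $\fs$ belongs to family (2), or to one of the first two families in (4), of Definition~\ref{D:E}.

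If $\hat s<P$, then $q\geq3$, and Lemma~\ref{L:nu} applies with $N=(q-1)P/q$. It gives $qw_{r-1}\leq w\leq(q-1)P$. This forces $m=1$, $r=2$ and $\fs=(P/q)\bigl(q-1,(q-1)^2\bigr)\in\cE$.

It remains to treat $s=(q-1)P+s'$ with $s'>0$. The inequality $w\leq\Pi$ means that $s'\leq Pq^{-m}$. By \eqref{E:Q} and Proposition~\ref{P:entries}, for $1\leq j<r$ the function $R_j$ is a series in $\eta^{P_j}$, so that $R_j=O(\eta^{w_j})$. Thus \eqref{E:R} improves to $R_r=O(\eta^w)$. In $R_r$, all the factors $\cS_{s_l}^{[d_l]}$ with $l<r$ are constant modulo $\eta^\Pi$. We obtain
\begin{equation}\label{E:last}
\sum_{d\geq0}\mu_d\bigl(\cS_s^{[d]}-S_d(s)\bigr)=O(\eta^w),
\end{equation}
with constants $\mu_d$ satisfying $|\mu_d-\kappa_{r-1}|<1$, and hence $|\mu_d|=1$.

\subsubsection{The case $q=2$}
Here $w\geq s+\Pi/4$ and $\Pi/2<s\leq3\Pi/4$. For $d\geq1$, $\cS_s^{[d]}$ is a series in $\eta^{2P(s)}$. So by \eqref{E:last} and Lemma~\ref{L:two}, the interval $[s,w)$ contains no odd multiple of $P(s)$. This interval has length at least $\Pi/4$ and contains $3\Pi/4$. Hence $P(s)\geq\Pi/2$.

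It follows that $s'-1$ has at most one zero among its lowest $\log_2(\Pi/4)$ digits. Thus $s'=(\Pi/4)(1-2^{-n})$ with $1\leq n\leq\infty$. The bound $s'\leq2^{-m}\Pi/2$ leaves two possibilities. If $m=1$, then $\fs$ is a power of $2$ times $(2^n,2^{n+1}+2^n-1)$ or $(1,3)$. If $(m,n)=(2,1)$, then $\fs$ is a power of $2$ times $(3,5)$ or $(1,2,5)$. In all cases $\fs\in\cE$.

\subsubsection{The case $q\geq3$}
Put $\varepsilon:=\|\cS_s^{[1]}\|<|\theta|^{-s}$. By \eqref{E:last} and \eqref{E:BS}, the coefficients of $\eta^n$ in $\cB_s$ with $n<w$ have absolute value at most $\varepsilon$. The same then holds for the polynomial $\cB_sU^{-s}$. So there is $g\in K_\infty[z]$ of degree at most $q\hat s-w$ with $\|\cB_s-\eta^wgU^s\|\leq\varepsilon$. By \eqref{E:BS} we also have $\|\cB_s^{[1]}-\zeta_A(s)\|\leq\varepsilon$. Therefore
\[
\bigl\|\bigl(g-\zeta_A(s)\eta^{-w}U^{-s}\bigr)^{[1]}\bigr\|<|\theta|^{-s}.
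\]
Put $x:=1/y$. Up to a constant of absolute value $1$, the function $\zeta_A(s)\eta^{-w}U^{-s}$ equals
\[
\cF:=(1-\theta x)^{-w}\prod_{j\geq1}(1-\theta x^{q^j})^{-s}=\sum_n\cF_nx^n\in A[\![x]\!].
\]
Thus $|\cF_n|<|\theta|^{qn-s}$ for $n>q\hat s-w$. Since $\cF_n\in A$, it vanishes for $q\hat s-w<n\leq s/q$.

Put $\Pi':=Pq^{-m}$ and $e:=\Pi-w=\Pi'-s'$. Since $s'$ is $q$-even and $\Pi'$ is not, we have $0<e<\Pi'$. Furthermore $q\hat s-w=\Pi'+s'/(q-1)<2\Pi'$, and $-w\equiv-s\equiv e\pmod{\Pi'}$. Reducing $\cF$ modulo $\theta^{\Pi'}$, we find that
\begin{equation}\label{E:gap}
\prod_{j\geq0}(1-\theta x^{q^j})^e\ \text{ has no term }\theta^lx^n\text{ with }l<\Pi',\ 2\Pi'\leq n\leq(q-1)q^{m-1}\Pi'.
\end{equation}
We claim that $m=1$ and that $\Pi'/e$ is a power of $q$. Taking $p$-th roots in \eqref{E:gap}, we may assume for this purpose that $p\nmid e$.

All the terms $\theta x^{q^j}$ then occur, so the range for $n$ contains no power of $q$. If $m\geq2$, the range contains $p\Pi',p^2\Pi',\ldots,q\Pi'$, which is impossible. So $m=1$. The range still contains every power of $p$ strictly between $\Pi'$ and $q\Pi'$, and so $\Pi'$ is a power of $q$.

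Suppose that $e>1$, and let $b$ be the largest power of $p$ dividing $e-1$. Then $b+1<\Pi'$, and the exponents at most $b+1$ occurring in $(1-X)^e$ are exactly $0,1,b,b+1$. If $b$ is not a power of $q$, consider the monomial $\theta^bx^{bq^j}$ with $\Pi'<bq^j<q\Pi'$. If $b$ is a power of $q$, consider $\theta^{b+1}x^{2\Pi'}$. In neither case is the exponent of $x$ a sum of distinct powers of $q$. Hence the monomial arises in exactly one way when the product is expanded; in the second case this way is $2\Pi'=b\cdot(\Pi'/b)+1\cdot\Pi'$. Its coefficient is therefore nonzero, contradicting \eqref{E:gap}. So $e=1$, and the claim is proved.

In the original normalization we have $e=p^a$ and $\Pi'=p^aq^n$ with $n\geq1$. Since $m=1$, we get $r=2$ and $\fs=p^a\bigl((q-1)q^n,(q-1)q^{n+1}+q^n-1\bigr)\in\cE$. This completes the proof of (c)$\Rightarrow$(a).

\subsection{Construction of the stable line}\label{SS:converse}
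Let $\fs\in\cE$ have depth $r\geq1$. We first check that
\begin{equation}\label{E:star}
\cS_{s_i}^{[d]}\text{ is constant modulo }\eta^w\qquad(1\leq i\leq r,\ d\geq r-i).
\end{equation}
Since $\cS_{ps}=\cS_s^p$, we may take $a=0$ in Definition~\ref{D:E}. For $r=1$ use Lemma~\ref{L:flat}(1). For $r\geq2$, inspection of the list shows that $s_i=P(1-q^{-n})$ for a power $P$ of $p$ with $q^{r-i}P\geq w$, so that Lemma~\ref{L:flat}(3) applies. The only exceptions are the following last entries.
\begin{itemize}
\item $s_r=(q-1)^2$, with $w=q(q-1)$. By Lemma~\ref{L:flat}(2), $\cS_{s_r}$ is a series in $\eta^q$.
\item $s_r=(q-1)q^{n+1}+q^n-1$, with $w\leq q^{n+2}$; this includes $s_r=5$ for $q=2$. By Lemma~\ref{L:flat}(2), $\cS_{s_r}$ is a series in $\eta^{q^{n+1}}$.
\end{itemize}
In both cases Lemma~\ref{L:flat}(1) now gives \eqref{E:star}.

Define $T$ and $Q$ as before, and put $(C_0,\ldots,C_r)^{\tr}:=Q^{-1}Q(\theta)\be_r$. Then $C_r=1$, and for $i<r$ we have
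\begin{equation}\label{E:Ci}
C_i^{[1]}-C_i=\cS_{s_{i+1}}C_{i+1},\qquad C_i=O(\eta^w).
\end{equation}
The first relation follows from $Q=Q^{[1]}T$. The second holds because $Q\be_r\equiv Q(\theta)\be_r\pmod{\eta^w}$ by \eqref{E:star}.

We show by descending induction that $C_i\in K[y]u_n$, where $n:=w-w_i$. Truncating the expansion of $C_i/(\eta U)^n$ in $z$, write $C_i=F_0+F_1$ with $F_0\in\cP_n\cap\eta^n\cA$ and $F_1\in\eta^nz^{\hat n+1}\cA$. We have $F_0=(\theta-y)^ng(y)u_n$ with $g\in K_\infty[y]$, so $F_0^{[1]}=g(y^q)u_n\in\cP_n$. By \eqref{E:Ci} and induction, $F_1-F_1^{[1]}\in\cP_n$. If $F_1\neq0$, then this difference has the same leading form as $F_1$, whose degree is at least $n+\hat n+1>q\hat n$. That is impossible in $\cP_n$. Hence $C_i=F_0$.

The first relation in \eqref{E:Ci} is now a linear system over $K$ for the coefficients of $g$. Its solution over $K_\infty$ is unique, since a function with $F^{[1]}=F$ and $F(\theta)=0$ is zero. So $g\in K[y]$, and the induction is complete. The polynomials $C_i/u_{w-w_i}$ solve \eqref{E:y} with $J=\{r\}$. This proves (a)$\Rightarrow$(b), and with it Theorem~\ref{T:technical}.\qed

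\section{Explicit formulae for $Z_\fs^{\min}$}\label{S:formula}

\subsection{Proof of Theorem~\ref{T:formula}}
If $k=r$, take $c_r=1$. Otherwise apply Theorem~\ref{T:technical}(b) and Lemma~\ref{L:rational} to $(s_{k+1},\ldots,s_r)$, and clear denominators. We obtain a solution of \eqref{E:c} in $A[t]$ with $(t-\theta)^{w-w_i}\mid c_i$. Uniqueness holds because $c^{(1)}=(t-\theta^q)^nc$ has no nonzero solution for $n\geq1$.

For $0\leq i<k$ put $n_i:=w_i$ and $\xi_i:=\zeta_i$, and for $1\leq i<k$ put $F_i:=H_{s_i-1}$. Put further
\[
n_k:=w,\qquad \xi_k:=c_k\zeta_k+\cdots+c_r\zeta_r,\qquad F_k:=c_kH_{s_k-1},
\]
and let $g_i:=\xi_i^{(1)}/(t-\theta^q)^{n_i}$. By \eqref{E:c} and \eqref{E:zeta},
\[
g_k=\sum_{i=k}^rc_i\frac{\zeta_i^{(1)}}{(t-\theta^q)^{w_i}}+\sum_{i=k+1}^rc_iH_{s_i-1}\frac{\zeta_{i-1}^{(1)}}{(t-\theta^q)^{w_{i-1}}}=\xi_k-F_kg_{k-1}.
\]
Together with \eqref{E:zeta} for $i<k$, this shows that
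\begin{equation}\label{E:xi}
\xi_i=g_i+F_ig_{i-1}\quad(1\leq i\leq k),\qquad g_0=1.
\end{equation}

We apply the star construction of~\cite{GN20} to these data. Let $M$ be free over $\oK[t]$ on $m_1,\ldots,m_k$. Put $m_i':=m_i+F_{i+1}m_{i+1}$ for $i<k$ and $m_k':=m_k$, and define $\sigma$ by
\[
\sigma m_i':=(t-\theta)^{n_i}m_i.
\]
Then $\sigma$ is injective and $\sigma M=\bigoplus_i(t-\theta)^{n_i}\oK[t]m_i$. So the $d(\fs)$ elements
\[
(t-\theta)^{n_1-1}m_1,\ldots,m_1,\ \ldots,\ (t-\theta)^{n_k-1}m_k,\ldots,m_k
\]
form a $\oK$-basis of $M/\sigma M$, and they are independent over $\oK[\sigma]$. If $a=a_0+(t-\theta)^{n_i}a_1$ with $\deg_ta_0<n_i$, then
\begin{equation}\label{E:division}
am_i=a_0m_i+\sigma\bigl(a_1^{(1)}m_i'\bigr).
\end{equation}
By descending induction on $i$ and induction on $\deg_ta$, these elements also generate $M$ over $\oK[\sigma]$. Thus $M$ is a dual $t$-motive, and $\delta_0(\sum_if_im_i)$ is the column with blocks $\bj_{n_i}(f_i)$.

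We define $G_\fs^{\min}$ to be the associated $t$-module, and we put $\bv_\fs^{\min}:=\delta_1(F_1m_1)$. Since $\delta_1\sigma=\delta_1$, both $\rho(t)$ and $\bv_\fs^{\min}$ are computed by repeated use of \eqref{E:division}. This procedure introduces no denominators, so both are defined over $A$.

Let $\bg:=\sum_{i=1}^kg_im_i'$ and $\bw:=F_1m_1$. By \eqref{E:xi} we have $\sigma\bg=\sum_{i=1}^k\xi_im_i=\bg+\bw$. Theorem~\ref{T:Anderson} now gives $\Exp_{G_\fs^{\min}}(Z_\fs^{\min})=\bv_\fs^{\min}$.

Finally, the divisibility of the $c_i$ gives $\xi_k\equiv c_r\zeta_r\pmod{(t-\theta)^{s_r}}$. The last coordinate of $\delta_0(\sum_if_im_i)$ is $f_k(\theta)$, so $\partial\rho(t)$ multiplies it by $\theta$. Dividing this coordinate by $c_r(\theta)\Gamma_\fs\neq0$ gives a tractable realization.\qed

\begin{example}
Let $q=2$ and $\fs=(1,3)$. The $t$-module in~\cite{CGM21} has dimension $6$, and the one in~\cite{GN20} has dimension $5$. Here $k=1$, so $G_\fs^{\min}=\bC^{\otimes4}$. Since $H_2=t+\theta^2$, the equation \eqref{E:c} is solved by
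\[
c_1=(t+\theta)^4(t+\theta^2),\qquad c_2=t^4+t.
\]
By \eqref{E:division}, $\bv_\fs^{\min}=\delta_1((t+\theta^4)m_1)$. Theorem~\ref{T:formula} becomes
\[
\Exp_{\bC^{\otimes4}}\Bigl(\bj_4\bigl((t^4+t)\,\zAT(1,3)\bigr)\Bigr)=(0,\,0,\,1,\,\theta^4+\theta)^{\tr}.
\]
\end{example}

\section{Minimality of $G_\fs^{\min}$}\label{S:min}

We fix a logarithmic realization $(G,Z,\lambda)$ of $\zeta_A(\fs)$. Write $\rho(t)=\sum_{i=0}^mA_i\tau^i$ with $m\geq1$, and put $N:=A_0-\theta I$ and $\bv:=\Exp_G(Z)$.

\subsection{Composition factors and dimension}
A \emph{difference module} is a finite-dimensional $\oK(t)$-vector space with a bijective operator $\tau$ that is semilinear for twisting. Let $\sC_n$ be the line with basis $e$ and $\tau e=(t-\theta)^ne$. Comparing degrees in $t$ shows that the $\sC_n$ are pairwise non-isomorphic. A stable subspace with pivot set $J$ has the composition factors $\sC_{w_j}$, $j\in J$. As the $w_j$ are distinct, a stable subspace is determined by its pivot set.

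Let $M(G):=\Hom_{\FF_q}(G,\GG_a)$ be Anderson's $\oK[t,\tau]$-module. It is free over $\oK[\tau]$ on the column $\mathbf x$ of coordinate functions, and $(t-A_0)\mathbf x=\sum_{i\geq1}A_i\tau^i\mathbf x$. Put $\cN:=\oK(t)\otimes_{\oK[t]}M(G)$. The span $\cN'$ of the entries of $\mathbf x,\ldots,\tau^{m-1}\mathbf x$ satisfies $\cN'\subset\tau\cN'$. Counting dimensions gives $\cN'=\tau\cN'=\cN$. So $\cN$ is a difference module, even when $G$ is not abelian.

\begin{lemma}\label{L:rank}
Let $M$ be a $\oK[t,\tau]$-module, free of finite rank $d$ over $\oK[\tau]$, such that $\oK(t)\otimes M$ is a difference module. Suppose that $\sC_{n_1},\ldots,\sC_{n_k}$ are among its composition factors, with $0<n_1<\cdots<n_k$. Then $d\geq n_1+\cdots+n_k$. If equality holds, then there are no other composition factors, and $M$ embeds in $\oK(t)\otimes M$.
\end{lemma}

\begin{proof}
Pull a composition series back to $M$. Each successive quotient is a nonzero $\oK[t,\tau]$-submodule of a composition factor. It is finitely generated over $\oK[\tau]$ and infinite-dimensional over $\oK$, so it has positive rank. If the factor is $\sC_n$ with $n\geq1$, then the quotient contains a submodule of finite codimension in $\oK[t]e$, so its rank is at least $n$. Ranks are additive, which gives the inequality and the assertion on other factors. In the case of equality, the kernel of $M\to\oK(t)\otimes M$ has rank $0$, and so it is zero.
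\end{proof}

\subsection{Lifting the relation}
We recover $Z$ from hyperderivatives of its Anderson generating function, as in \cite{AT90,Ma18,NP24}. Put
\[
f:=\sum_{n\geq0}\Exp_G(A_0^{-n-1}Z)\,t^n,\qquad\text{so that}\qquad \sum_{i=0}^mA_if^{(i)}=tf+\bv.
\]
The entries of $A_0^{-n}$ are bounded by a constant times $|\theta|^{-n}$. Hence $f-(A_0-t)^{-1}Z$ and the $f^{(i)}$ with $i\geq1$ converge for $|t|<|\theta|^q$. With $g:=\bv-\sum_{i\geq1}A_if^{(i)}$ we have $f=(A_0-t)^{-1}g$. Taking residues at $t=\theta$ gives
\begin{equation}\label{E:Z}
Z=\sum_{j\geq0}N^j(\partial_t^jg)(\theta).
\end{equation}

For $j\geq0$, let $\cL_j\subset\TT_\theta$ be the $\oK[t]$-span of $1$ and of the entries of $\partial_t^lf^{(i)}$, for $0\leq l\leq j$ and $1\leq i\leq m$. Put $\cW_j:=\oK(t)\cL_j$ and $\cW_{-1}:=\oK(t)$. From $f=(A_0-t)^{-1}g$ we see that $(t-\theta)^n\cL_j^{(-1)}\subset\cL_j$ for large $n$. So $\cW_j$ is a difference module under twisting.

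For $\mu\in M(G)$ we have $(\mu\circ\rho(t))(f)=t\mu(f)+\mu(\bv)$. By the product rule, $\mu\mapsto\partial_t^j\mu(f)$ induces a surjection of difference modules
\begin{equation}\label{E:surj}
\cN\twoheadrightarrow\cW_j/\cW_{j-1}\qquad(j\geq0).
\end{equation}
Let $h$ be the largest integer with $\lambda N^h\neq0$. The realization is tractable exactly when $h=0$.

\begin{proposition}\label{P:lift}
The subspace $V:=\{v\in\oK(t)^{r+1}\mid\bzeta v\in\cW_h\}$ is stable, and its pivot set contains $0$ and $r$.
\end{proposition}

\begin{proof}
Stability follows from $(\bzeta v)^{(1)}=\bzeta\,\tau v$, and clearly $\be_0\in V$. Take $n\geq w$ so large that $\cL:=\Omega^n\cL_h$ satisfies $\cL^{(-1)}\subset\cL$. A $\oK[t]$-basis $\psi$ of $\cL$ then satisfies $\psi^{(-1)}=\Phi\psi$. Up to a nonzero constant, $\det\Phi$ is the characteristic polynomial of $t$ on $\cL/\cL^{(-1)}$.

Suppose that $\det\Phi$ vanishes at $\alpha=\theta^{1/q^i}$ for some $i\geq1$. Choose $\varphi\in\cL\setminus\cL^{(-1)}$ with $(t-\alpha)\varphi\in\cL^{(-1)}$, and replace $\cL$ by $\cL+\oK\varphi^{(1)}$. This is again a $\oK[t]$-module inside $\TT_\theta\cap\Omega^n\cW_h$ that contains its inverse twist. The determinant is multiplied by $(t-\alpha^q)/(t-\alpha)$, up to a constant. After finitely many such steps, $\det\Phi$ has no zero of the form $\theta^{1/q^i}$ with $i\geq1$.

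By \eqref{E:zeta}, $(\Omega^n\bzeta)^{(-1)}=\Omega^n\bzeta\cdot(t-\theta)^n\sD^{-1}\sT^{(-1)}$. The matrix here is polynomial, and its determinant is a power of $t-\theta$. So Theorem~\ref{T:Chang} applies to the column formed by $\psi$ and $\Omega^n\bzeta^{\tr}$. By \eqref{E:Z}, the number $\zeta_r(\theta)=\Gamma_\fs\lambda(Z)$ is the value at $\theta$ of an element of $\cL_h$. Hence $(\Omega^n\zeta_r)(\theta)$ is a $\oK$-linear combination of the entries of $\psi(\theta)$. Lifting this relation gives a polynomial vector $v\in V$ with $v_r(\theta)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $J$ be the pivot set of $V$, and suppose that $0<i<r$ and $i\notin J$. The matrices $\sT$ and $\sD$ are upper triangular. So the projection of $V$ to the coordinates $i,\ldots,r$ is a stable subspace for the index $(s_{i+1},\ldots,s_r)$, and it satisfies condition (c) of Theorem~\ref{T:technical}. Hence $(s_{i+1},\ldots,s_r)\in\cE$, and so $i\geq k$. This proves that
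\[
J\supset J_0:=\{0,1,\ldots,k-1,r\}.
\]

The numbers $\zeta_0(\theta),\ldots,\zeta_r(\theta)$ are nonzero multiples of $1$ and of MZV's of distinct weights. They are therefore linearly independent over $\oK$, by Chang's theorem~\cite{C14}. It follows that $v\mapsto\bzeta v$ embeds $V$ in $\cW_h$. By \eqref{E:surj}, each of $\sC_{w_1},\ldots,\sC_{w_{k-1}},\sC_w$ is then a composition factor of $\cN$. Lemma~\ref{L:rank}, applied to $M(G)$, gives $\dim G\geq d(\fs)$.

Now suppose that $h=0$ and $\dim G=d(\fs)$. By Lemma~\ref{L:rank} we have $\dim\cN=k$ and $M(G)\subset\cN$. Counting dimensions in
\[
V/\oK(t)\be_0\hookrightarrow\cW_0/\cW_{-1}\twoheadleftarrow\cN
\]
shows that both maps are isomorphisms and that $J=J_0$. Since $V$ is determined by its pivot set, the isomorphism class of $\cN$ depends only on $\fs$.

By Theorem~\ref{T:formula}, the same argument applies to $G_\fs^{\min}$. So we may regard both $M(G)$ and $M(G_\fs^{\min})$ as submodules of $\cN$ that span it. Their intersection $M_0$ also spans $\cN$, and by Lemma~\ref{L:rank} it is free of rank $d(\fs)$ over $\oK[\tau]$. Since $\tau M_0=\tau M(G)\cap\tau M(G_\fs^{\min})$, the element $t-\theta$ is nilpotent on $M_0/\tau M_0$. Thus $M_0=M(G_0)$ for a $t$-module $G_0$. The two inclusions of $M_0$ have finite codimension, so they define isogenies $G\to G_0$ and $G_\fs^{\min}\to G_0$.\qed

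\begin{thebibliography}{CGM21}

\bibitem[A86]{A86} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[ABP04]{ABP04} G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem[AT90]{AT90} G. W. Anderson and D. S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem[AT09]{AT09} G. W. Anderson and D. S. Thakur, \emph{Multizeta values for $\FF_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. (2009), no.~11, 2038--2055.

\bibitem[C09]{C09} C.-Y. Chang, \emph{A note on a refined version of Anderson-Brownawell-Papanikolas criterion}, J. Number Theory \textbf{129} (2009), 729--738.

\bibitem[C14]{C14} C.-Y. Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

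\bibitem[C16]{C16} C.-Y. Chang, \emph{Linear relations among double zeta values in positive characteristic}, Camb. J. Math. \textbf{4} (2016), 289--331.

\bibitem[CGM21]{CGM21} C.-Y. Chang, N. Green and Y. Mishiba, \emph{Taylor coefficients of Anderson-Thakur series and explicit formulae}, Math. Ann. \textbf{379} (2021); arXiv:1902.06879.

\bibitem[CM21]{CM21} C.-Y. Chang and Y. Mishiba, \emph{On a conjecture of Furusho over function fields}, Invent. Math. \textbf{223} (2021), 49--102.

\bibitem[CPY19]{CPY19} C.-Y. Chang, M. A. Papanikolas and J. Yu, \emph{An effective criterion for Eulerian multizeta values in positive characteristic}, J. Eur. Math. Soc. \textbf{21} (2019), 405--440.

\bibitem[Ch15]{Ch15} H.-J. Chen, \emph{Anderson-Thakur polynomials and multizeta values in positive characteristic}, arXiv:1506.06463.

\bibitem[Go96]{Go96} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

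\bibitem[GN20]{GN20} N. Green and T. Ngo Dac, \emph{On log-algebraic identities for Anderson $t$-modules and characteristic $p$ multiple zeta values}, arXiv:2007.11060.

\bibitem[HJ20]{HJ20} U. Hartl and A.-K. Juschka, \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in: $t$-motives: Hodge structures, transcendence and other motivic aspects, EMS, 2020, 31--182.

\bibitem[LT13]{LT13} J. A. Lara Rodr\'iguez and D. S. Thakur, \emph{Zeta-like multizeta values for $\FF_q[t]$}, arXiv:1312.4928.

\bibitem[M24]{M24} D. Matsuzuki, \emph{On algebraic independence of Taylor coefficients of certain Anderson-Thakur series}, arXiv:2404.16427.

\bibitem[Ma18]{Ma18} A. Maurischat, \emph{Prolongations of $t$-motives and algebraic independence of periods}, Doc. Math. \textbf{23} (2018); arXiv:1710.08252.

\bibitem[NP24]{NP24} C. Namoijam and M. A. Papanikolas, \emph{Hyperderivatives of periods and quasi-periods for Anderson $t$-modules}, Mem. Amer. Math. Soc. (2024).

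\bibitem[PP15]{PP15} F. Pellarin and R. Perkins, \emph{On twisted $A$-harmonic sums and Carlitz finite zeta values}, arXiv:1512.05953.

\bibitem[T04]{T04} D. S. Thakur, \emph{Function field arithmetic}, World Scientific, 2004.

\bibitem[T09]{T09} D. S. Thakur, \emph{Power sums with applications to multizeta and zeta zero distribution for $\FF_q[t]$}, Finite Fields Appl. \textbf{15} (2009), 534--552.

\end{thebibliography}
\end{document}
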